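\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\lo}{\underline{x}}
\newcommand{\hi}{\overline{x}}

\title{Efficient Equilibria of GSP without Separability:\\ Three Slots and No More}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When click-through-rates are not separable, the generalized second price (GSP) auction can still be run by selling the slots one at a time, from best to worst. Cavallo and Wilkens proved that with two slots, a unique efficient allocation and a particular tie-breaking rule, this auction has an efficient equilibrium without overbidding. They asked whether bid-dependent tie-breaking extends the guarantee to more slots. We show that it extends to three slots and no further. With two slots, every tie-breaking rule works. With three slots, one explicit rule that does not see the values works whenever the efficient allocation is unique, although no rule defined by finitely many polynomial inequalities does. With four or more slots, there is an open set of instances on which every rule fails, even if it is randomized and chosen with knowledge of the values. We also determine the worst-case welfare loss. Every pure equilibrium without overbidding attains at least half of the optimal welfare, for any number of slots. From four slots on, under deterministic tie-breaking, even the best such equilibrium can be arbitrarily close to this bound.
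\end{abstract}

\section{Introduction}

The standard argument for the generalized second price (GSP) auction is that it has an efficient equilibrium \cite{eos,varian}. The argument assumes \emph{separability}: the probability of a click is the product of one factor for the advertiser and one for the slot. This is hard to defend when text ads, videos and other formats compete for the same positions, since they lose attention at different rates down the page.

The auction itself does not need the assumption. Each advertiser submits one per-click bid, and the slots are sold in order, each by a second price auction among the advertisers not yet placed. Cavallo and Wilkens \cite{cw} studied this mechanism for arbitrary click-through-rates. Their main positive result is for two slots: if the efficient allocation is unique and ties favor the bidder whose click-through-rate falls by the largest factor, then an efficient equilibrium without overbidding exists. They showed that bid-independent tie-breaking cannot guarantee existence on all three-slot instances, and left bid-dependent tie-breaking open.

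In this paper we settle existence for every number of slots.
\begin{itemize}
\item With \emph{two} slots, the hypothesis on tie-breaking can be removed (Theorem~\ref{thm:two}).
\item With \emph{three} slots and any number of bidders, the guarantee holds for an explicit bid-dependent rule (Theorem~\ref{thm:three}). The rule reads information from the binary expansions of scores. Something of this kind is necessary: every semialgebraic rule fails on an open set of values (Theorem~\ref{thm:simple}).
\item With \emph{four or more} slots, the guarantee fails for every rule on an open set of instances (Theorem~\ref{thm:four}). With at least five bidders there may be no equilibrium without overbidding at all, and allowing overbidding does not restore efficiency (Theorem~\ref{thm:over}).
\end{itemize}

The change at four slots is as large as it could be. The pure price of anarchy is at most 2 for every number of slots and every rule (Proposition~\ref{prop:poa}). With four slots, the ratio between the optimum and the \emph{best} equilibrium under the \emph{best} deterministic rule already approaches 2 (Theorem~\ref{thm:pos}).

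\subsection{Related work}

Efficient equilibria in the separable model are due to Edelman, Ostrovsky and Schwarz \cite{eos} and Varian \cite{varian}. For the view of GSP as a sequence of second price auctions, see Milgrom \cite{milgrom}. Abrams, Ghosh and Vee \cite{agv} and D\"utting, Fischer and Parkes \cite{dfp} study efficient equilibria in other models where one bid does not capture an advertiser's values for all slots.

The closest work is \cite{cw}, from which we take three ideas. The first is that a tie can block a bidder from dropping to a cheaper slot. The second is the graph of indifferences at minimal envy-free prices, used there for an auction with one bid per slot; these prices go back to \cite{ss,leonard}. The third is the two-bidder example showing that the two-slot price of anarchy is 2, a version of which sits inside our lower bound.

Elzayn, Colini-Baldeschi, Lan and Schrijvers \cite{ecls} analyze the same auction in the ad types model of \cite{cmsw}. They place its price of anarchy between 2 and 4 for any number of slots. We close this gap for pure equilibria. Their upper bound uses the semi-smoothness method of \cite{ckk} and so also covers more general equilibrium concepts, which ours does not.

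Treating the resolution of ties as part of the solution is the idea of Simon and Zame \cite{sz}. Jackson, Simon, Swinkels and Zame \cite{jssz} let players send additional messages that determine how ties are resolved. Those papers establish existence of mixed equilibria. Our three-slot rule is in their spirit, but the message is carried by the bid itself, and the equilibrium is pure and efficient.

\section{Preliminaries}\label{sec:prelim}

There are $m$ slots and $n\ge m$ bidders. Bidder $i$ has a value $v_i>0$ per click and public click-through-rates $\alpha_{i,1}\ge\dots\ge\alpha_{i,m}>0$. Scaling all rates by a constant changes nothing, so we do not insist that they be at most 1. For a bid $b_i\ge0$, write
\[
w_{i,j}=\alpha_{i,j}v_i,\qquad x_i=b_i/v_i,\qquad z_{i,j}=\alpha_{i,j}b_i=x_iw_{i,j}.
\]
We call $z_{i,j}$ the \emph{score} of $i$ for slot $j$. A profile has \emph{no overbidding} if every $x_i\le1$.

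\begin{definition}[Runs of the iterated second price auction]
A \emph{run} of a bid profile is a list $(i_1,\dots,i_m)$ of distinct bidders in which $i_j$ has a highest slot-$j$ score among the bidders \emph{present} at slot $j$, namely those other than $i_1,\dots,i_{j-1}$. The \emph{winning score} of slot $j$ is $z_{i_j,j}$. Its price $q_j$ is the highest slot-$j$ score of another present bidder, or 0 if there is none. Bidder $i_j$ has utility $w_{i_j,j}-q_j$, and unplaced bidders have utility 0. The \emph{welfare} is $\sum_jw_{i_j,j}$.
\end{definition}

\begin{definition}[Tie-breaking rule]
For given click-through-rates, a \emph{tie-breaking rule} assigns to each bid profile $b$ a probability distribution over its runs. It is \emph{deterministic} if it always selects a single run.
\end{definition}

An \emph{equilibrium} is a pure Nash equilibrium of the resulting complete-information game. It is \emph{efficient} if the selected run maximizes welfare over all allocations with probability one.

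A \emph{run without $i$} is a run of the auction with bidder $i$ deleted. We write $t_1,\dots,t_m$ for its winning scores, with $t_m=0$ if the last slot stays empty. Winning scores never increase along a run, because the winner of slot $j+1$ was present at slot $j$ with at least as high a score.

The next definition lets us reason about all rules at once.

\begin{definition}[Sustainable pair]
Let $\mu$ be a distribution over the runs of $x$, with expected utilities $U_i$. The pair $(x,\mu)$ is \emph{sustainable} if, for every $i$ and every $x_i'\ge0$, some run of $(x_i',x_{-i})$ gives $i$ utility at most $U_i$.
\end{definition}

An equilibrium of any rule is sustainable. Conversely, a sustainable pair is an equilibrium of a rule that selects $\mu$ at $x$ and an unprofitable run after each unilateral deviation. The definition involves only $x$ and $w$, so it makes sense for every nonnegative matrix $w$ with nonincreasing rows. The two lemmas below hold in that generality.

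\begin{lemma}\label{lem:guar}
In a sustainable pair, every $U_i\ge0$. Moreover, for every bidder $i$ and slot $j$, some run without $i$ has $t_j\ge w_{i,j}-U_i$.
\end{lemma}

\begin{proof}
A winner never pays more than her score, so bidding 0 shows $U_i\ge0$. Let $c$ be the largest $t_j$ over runs without $i$. We may assume $c<w_{i,j}$. Take $x_i'\in(c/w_{i,j},1)$ and any run of $(x_i',x_{-i})$. If $i$ is present at slot $j$, the earlier winners begin a run without $i$, so $i$ wins slot $j$. She therefore wins some slot $k\le j$, with utility at least $(1-x_i')w_{i,k}\ge(1-x_i')w_{i,j}$. Letting $x_i'$ decrease to $c/w_{i,j}$ gives $U_i\ge w_{i,j}-c$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose $w^r\to w$, each $(x^r,\mu^r)$ is sustainable for $w^r$, and the $x^r$ are bounded. Then a subsequence converges to a sustainable pair for $w$. Efficiency, absence of overbidding, and concentration on a single run all pass to the limit.
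\end{lemma}

\begin{proof}
Take a convergent subsequence. There are finitely many allocations. For each one, being a run and being efficient are closed conditions, and utilities are continuous in $(x,w)$. For a fixed deviation $(i,x_i')$, the same allocation is an unprofitable run for infinitely many $r$, and hence in the limit.
\end{proof}

\section{Two and three slots}

\subsection{Efficient equilibria}\label{sec:eff}

In \cite{cw}, the need for a particular two-slot rule is illustrated by an instance with two efficient allocations. When there is only one, the rule is irrelevant.

\begin{theorem}[Two slots, any rule]\label{thm:two}
With two slots and any number of bidders, if the efficient allocation is unique, then every tie-breaking rule has an efficient equilibrium without overbidding.
\end{theorem}

A third slot makes ties unavoidable. To see the difficulty, consider Table~\ref{tab:three}, where the unique efficient allocation is $(1,2,3)$.

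\begin{table}[ht]\centering
\begin{tabular}{c|c|c|c|c}
bidder&value&$\alpha_{i,1}$&$\alpha_{i,2}$&$\alpha_{i,3}$\\\hline
1&0.899&1.5&1&1\\
2&1.05&1&1&0.9\\
3&0.897&1.5&1&1\\
4&1&1&1&0.75
\end{tabular}
\caption{An instance in which the same tie must be resolved in two different ways.}\label{tab:three}
\end{table}

Bidder 1 would like to drop to slot 3 and pay the low price set by bidder 4. This can be prevented only if bidder 4 takes slot 2 when bidder 1 drops, leaving bidder 2 to compete for slot 3. So bidders 2 and 4 must be tied. The tie must go to bidder 2 in equilibrium, and it cannot always go to bidder 2 after the deviation. (Lemma~\ref{lem:rigid} proves these claims.) A rule that does not know the values must somehow tell the two situations apart. We let a bidder outside the tie supply the information.

\begin{definition}[Naming rule]
A number \emph{names} bidder $i$ if it equals $a/2^k$ for positive integers $a,k$ with $a$ odd and $k\equiv i\pmod n$. The \emph{signal} for a tie at slot 1 is the highest slot-2 score among the bidders outside the tie, if there are any. The signal for a tie at slot 2 is the winning score of slot 1. If the signal names a tied bidder, that bidder wins. All other ties go to the tied bidder of lowest index.
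\end{definition}

This rule is deterministic and uses only bids and click-through-rates. The only property of names we need is that every interval of positive numbers contains a name for every bidder.

\begin{theorem}[Three slots]\label{thm:three}
With three slots and any number of bidders, if the efficient allocation is unique, then the naming rule has an efficient equilibrium without overbidding.
\end{theorem}

\begin{proof}[Proof sketch for Theorems~\ref{thm:two} and~\ref{thm:three}]
At minimal envy-free prices, draw an arc $i\to j$ if the winner of slot $i$ is indifferent between slots $i$ and $j$. Uniqueness makes this graph acyclic, so a small increase in prices makes all winners' preferences strict. Losers bid truthfully. Winners bid so that each perturbed price lies between the slot's actual price and its winning score, which rules out moving up. Moving down is handled according to which slots have no incoming arc. With two slots no tie is needed. With three, a tie is used in two cases. In each, two winners can choose their bids from open intervals. One uses this freedom to name the intended winner of the tie, and the other to name the loser who should win it after a deviation. The Appendix gives the full proofs.
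\end{proof}

If the rule may be chosen for the instance, uniqueness is not needed.

\begin{corollary}\label{cor:all}
With two or three slots, every efficient allocation is the outcome of an equilibrium without overbidding under some deterministic rule.
\end{corollary}

\begin{proof}
Label the allocation $(1,\dots,m)$. Adding $\varepsilon(n+1-i)(m+1-j)$ to each $w_{i,j}$ makes it uniquely efficient. Apply Theorem~\ref{thm:two} or~\ref{thm:three}, and then Lemma~\ref{lem:limit} as $\varepsilon\to0$.
\end{proof}

\subsection{Simple rules do not suffice}

The naming rule is artificial, and one might hope to replace it by a familiar one. Call a rule \emph{semialgebraic} if, for each allocation, the set of bid profiles at which it is selected with probability one is a finite Boolean combination of polynomial inequalities. Examples are priority orders, click-ratio rules, uniformly random tie-breaking, and maximization of revenue or reported welfare followed by a fixed order.

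\begin{theorem}[No semialgebraic rule works]\label{thm:simple}
Fix the click-through-rates of Table~\ref{tab:three}. For every semialgebraic rule there is a nonempty open set of value profiles that have a unique efficient allocation but no efficient equilibrium without overbidding.
\end{theorem}

We first show that efficient equilibria are almost completely pinned down. Put $\theta=v_4-v_2/10$.

\begin{lemma}\label{lem:rigid}
Suppose $0.89v_4<\theta<v_3<v_1<0.9v_4$. Then $(1,2,3)$ is the unique efficient allocation. Under any rule, an efficient equilibrium without overbidding satisfies
\[
b_2=b_4=v_4,\qquad \theta\le b_3\le b_1\le v_1,\qquad U_1<v_1-\tfrac34v_4 .
\]
\end{lemma}

\begin{proof}
Scale so that $v_4=1$; then $1<v_2<1.1$. For small $\gamma>0$, consider the prices $p_2=1+\gamma$, $p_3=\theta+2\gamma$ and $p_1=p_3+(v_1+v_3)/4$. Each bidder $i\le3$ strictly prefers slot $i$ to the other slots and to nothing, and bidder 4 strictly prefers nothing. So $(1,2,3)$ is uniquely efficient.

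In an efficient equilibrium, $b_1\ge b_3$ and $U_4=0$. By Lemma~\ref{lem:guar}, some run without 4 has $t_2\ge1$. Since $b_1,b_3<1$, we get $b_2\ge1$. Also, some run without 4 has $t_3\ge3/4$. In that run, either bidder 3 takes slot 2 or 3, or bidder 3 takes slot 1 and $b_3=b_1$. Both give $b_3\ge3/4$. Hence the slot-1 scores of bidders 1 and 3 are at least $9/8$, which exceeds those of bidders 2 and 4.

In every run without 2, one of bidders 1 and 3 takes slot 2 or 3 with score $b_3$, so $t_3\le b_3$. Lemma~\ref{lem:guar} gives $v_2-b_4\ge U_2\ge0.9v_2-b_3$, that is,
\begin{equation}\label{eq:b3}
b_3\ge b_4-v_2/10 .
\end{equation}
Using both lower bounds on $b_3$,
\[
U_1=\tfrac32(v_1-b_3)\le v_1-\tfrac34b_4+\big(\tfrac12v_1+\tfrac3{40}v_2-\tfrac9{16}\big)<v_1-\tfrac34b_4 .
\]
So some run without 1 has $t_3>\frac34b_4$. It starts with bidder 3 and is not $(3,2,4)$, so it is $(3,4,2)$. Thus $1\ge b_4\ge b_2\ge1$, and \eqref{eq:b3} gives $b_3\ge\theta$.
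\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $C$ be the set of pairs $(c,d)$ such that, for some $a\ge0$, the rule selects $(3,2,1)$ with probability one at the bids $(a,d,c,d)$. Projections of semialgebraic sets are semialgebraic, and the boundary of a semialgebraic set is nowhere dense \cite[Chapter~2]{bcr}. So the cone $\{(c,d):0.89d<c<0.9d\}$ contains an open disc $Q$ that lies either inside $C$ or outside it. Consider values with
\[
(\theta,v_4),\ (v_1,v_4),\ (v_3,v_4)\in Q\qquad\text{and}\qquad\theta<\min\{v_1,v_3\}.
\]
Those with $v_1>v_3$ form a nonempty open set, as do those with $v_3>v_1$.

Suppose $Q\subseteq C$, and take $v_1>v_3$. By Lemma~\ref{lem:rigid} and convexity, an efficient equilibrium without overbidding has $(b_3,v_4)\in Q$. Bidder 1 then has a bid that obtains slot 3 at price $\frac34v_4$, contradicting the bound on $U_1$.

Suppose $Q\cap C=\emptyset$, and take $v_3>v_1$. Apply the lemma with bidders 1 and 3 exchanged. An efficient equilibrium without overbidding selects $(3,2,1)$ at $(b_1,v_4,b_3,v_4)$, where $\theta\le b_3\le v_3$. Then $(b_3,v_4)\in Q\cap C$, again a contradiction.
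\end{proof}

\section{Four or more slots}

In this section the rule may be chosen after the values are known. We describe examples by the matrix $w$ and allow zero entries. Every neighborhood of such a matrix contains a nonempty open set of instances with positive, strictly decreasing click-through-rates and a unique efficient allocation. Lemma~\ref{lem:limit} transfers our conclusions to those instances.

\subsection{Equilibria need not exist}

In Table~\ref{tab:four}, the threat of bidder 3 forces bidders 1 and 2 to bid high. To keep the top bidder from dropping to slot 2, bidder 3 must then bid high as well. But a high bid wins her slot 3, whereas she belongs in slot 4.

\begin{table}[ht]\centering
\begin{tabular}{c|c|c|c|c}
bidder&$w_{i,1}$&$w_{i,2}$&$w_{i,3}$&$w_{i,4}$\\\hline
1, 2&11&11&0&0\\
3&10&10&5&5\\
4, 5&2&2&2&1
\end{tabular}
\caption{An instance with no equilibrium without overbidding, under any rule.}\label{tab:four}
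\end{table}

\begin{theorem}[No rule works]\label{thm:four}
For all $n\ge m\ge4$ there is a nonempty open set of instances on which no tie-breaking rule has an efficient equilibrium without overbidding. If $n\ge5$, the set can be chosen so that no rule has any equilibrium without overbidding.
\end{theorem}

\begin{proof}
Use Table~\ref{tab:four}, omitting bidder 5 if $n=4$ and adding zero rows and columns as needed. By Lemma~\ref{lem:limit}, it suffices to show that a sustainable pair without overbidding is inefficient if $n=4$ and cannot exist if $n\ge5$. Take such a pair $(x,\mu)$.

Write $y_i=z_{i,1}=z_{i,2}$, and let $c_i$ be the second highest of the $y_k$ with $k\ne i$. Every run without $i$ has $t_2=c_i$. For $i\in\{1,2\}$ we have $c_i\le10$, so Lemma~\ref{lem:guar} gives $U_i\ge11-c_i>0$. No run gives $i$ more than $11-c_i$. Hence, in every run in the support of $\mu$, bidders 1 and 2 take the first two slots and pay $c_1=c_2=y$, where $y=\max_{k\ge3}y_k$. The price of slot 1 is $\min\{y_1,y_2\}$, so $c_3=\min\{y_1,y_2\}=y$.

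Now $5\ge U_3\ge10-y$, so $y\ge5$. Among bidders $k\ge3$, only bidder 3 can have so high a score. Thus $x_3\ge1/2$ and $z_{3,3}\ge5/2>2$, so bidder 3 takes slot 3 with probability one. If $n=4$, the welfare is 28, while $(1,2,4,3)$ has welfare 29.

If $n\ge5$, let $\xi=\max\{x_4,x_5\}$. Then $U_3=5-2\xi$. Every run without 3 has $t_4\le\xi$, so $U_3\ge5-\xi$, and therefore $\xi=0$. In a run without 4 or without 5, bidder 3 takes one of the first three slots, so $t_4=0$. Lemma~\ref{lem:guar} gives $U_4,U_5\ge1$. But the first three slots are taken by others, so $U_4+U_5\le1$, a contradiction.
\end{proof}

\subsection{Overbidding does not restore efficiency}

One might suspect that the restriction on bids is to blame. A second example shows otherwise.

\begin{table}[ht]\centering
\begin{tabular}{c|c|c|c|c}
bidder&$w_{i,1}$&$w_{i,2}$&$w_{i,3}$&$w_{i,4}$\\\hline
1&12&9&9&9\\
2&7&5&0&0\\
3, 4&9&9&9&9\\
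$5,\dots,n$&4&4&0&0
\end{tabular}
\caption{An instance with no efficient equilibrium, even with unrestricted bids.}\label{tab:over}
\end{table}

\begin{theorem}[Unrestricted bids]\label{thm:over}
For all $n\ge m\ge4$ with $n\ge5$, there is a nonempty open set of instances on which no tie-breaking rule has an efficient equilibrium, with or without overbidding.
\end{theorem}

\begin{proof}
Use Table~\ref{tab:over}, adding zero columns as needed. The prices $(6.75,4.5,4,4)$ certify that every efficient allocation begins $(1,2,3,4)$ or $(1,2,4,3)$. Suppose a single efficient run is sustainable. By symmetry, say it begins $(1,2,3,4)$.

We apply Lemma~\ref{lem:guar} three times. Since $U_5=0$, some run without 5 has $t_2\ge4$. Its first two winners both have slot-1 scores of at least 4, so $q_1\ge4$ and $U_1\le8$. Next, some run without 1 has $t_4\ge1$. Its slots 3 and 4 must go to bidders 3 and 4, so $z_{4,3}\ge1$ and $U_3\le8$. Finally, some run without 3 has $t_4\ge1$. Its slots 3 and 4 go to bidders 1 and 4. Its slot 2 therefore goes to some $g\ne1$ with $z_{g,2}\ge z_{1,2}>0$. However, the efficient run gives $z_{1,1}\ge z_{2,1}$ and $z_{2,2}\ge z_{g,2}$, so
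\[
z_{1,2}=\tfrac34z_{1,1}\ge\tfrac34z_{2,1}=\tfrac{21}{20}z_{2,2}\ge\tfrac{21}{20}z_{1,2},
\]
a contradiction.

It remains to bound the bids in efficient equilibria of nearby instances with a unique efficient allocation, so that Lemma~\ref{lem:limit} applies. There bidder 1 takes slot 1. Since $U_1\ge0$, we have $x_i\le w_{1,1}/w_{i,1}$ for $i\ne1$. If $x_1>2$, lowering it to 2 preserves sustainability. Indeed, another bidder who deviates to a slot-1 score of at least $2w_{1,1}$ can be given slot 1 at a loss, and all other deviations have the same runs as before.
\end{proof}

\subsection{Price of anarchy and price of stability}\label{sec:poa}

We turn to the welfare of the equilibria that do exist. The bound of 2 proved in \cite{cw} for two slots holds in general, even though a bid-dependent rule can raise prices in response to a deviation.

\begin{proposition}\label{prop:poa}
For any number of slots and any tie-breaking rule, every equilibrium without overbidding has expected welfare at least half of the optimum.
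\end{proposition}

\begin{proof}
Fix a run $R$ of the equilibrium bids, with winning scores $s_j$ and prices $q_j$. Consider any run without some bidder. If $j\le k$ and $t_k>0$, its winners of slots $j,\dots,k$ are $k-j+1$ bidders with slot-$j$ scores of at least $t_k$. Only $j-1$ bidders leave $R$ before slot $j$. Hence $t_{2j-1}\le s_j$ and $t_{2j}\le q_j$ whenever these slots exist.

Label an efficient allocation $(1,\dots,m)$, and apply Lemma~\ref{lem:guar} to bidder $k$ and slot $k$ for each $k\le m$. Summing gives
\[
\sum_{k=1}^m w_{k,k}\le\sum_iU_i+\sum_jq_j+\sum_js_j .
\]
Now average over the run $R$ selected by the rule. The first two sums add up to the expected welfare. Without overbidding, the third is at most the expected welfare.
\end{proof}

By Corollary~\ref{cor:all}, with up to three slots all of this loss can be avoided by choosing the rule and the equilibrium. With four slots, such a choice does not improve the worst case at all.

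\begin{theorem}[The best equilibrium can lose half]\label{thm:pos}
Let $n>m\ge4$ and $\varepsilon>0$. There is an instance in which every rule has an equilibrium without overbidding, and, under every deterministic rule, the optimal welfare is at least $2-\varepsilon$ times the welfare of every such equilibrium.
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{c|c|c|c|c}
bidder&$w_{i,1}$&$w_{i,2}$&$w_{i,3}$&$w_{i,4}$\\\hline
1&$M+2K$&$M$&$M$&$M$\\
2&$K$&$K$&$K$&$K$\\
3&$M+2$&$K+1$&$2N$&$N$\\
4&$M$&$K$&1&1\\
5&$K$&$K$&1&1
\end{tabular}
\caption{The instance for Theorem~\ref{thm:pos}, with $N\ge100$, $K=10N$ and $M=N^2$.}\label{tab:pos}
\end{table}

\begin{proof}[Proof sketch]
In Table~\ref{tab:pos}, the optimum exceeds $2M$, while giving slot 1 to bidder 1 yields only $M+O(N)$. There is an equilibrium of the latter kind. In any other equilibrium, bidders 1 and 2 would hold slots 3 and 4, and the one in slot 3 would have to be kept from dropping. Each way of doing so gives bidder 3 or bidder 5 a profitable deviation. The Appendix gives the full proof.
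\end{proof}

\section{Conclusion}

Without separability, tie-breaking can guarantee an efficient equilibrium of GSP exactly when there are at most three slots. The third slot already requires a rule that no practical system would use, and at the fourth even the best equilibrium can lose nearly half of the welfare. Three questions remain open.
\begin{itemize}
\item Theorem~\ref{thm:three} keeps the uniqueness hypothesis of \cite{cw}, and Corollary~\ref{cor:all} removes it only by letting the rule depend on the instance. Does one three-slot rule also cover all instances with several efficient allocations?
\item We have sold slots from best to worst. Can an order chosen for the instance restore efficient equilibria for any number of slots?
\item What is the exact price of anarchy for mixed equilibria?
\end{itemize}

\section*{Appendix}

\subsection*{Proofs for Section~\ref{sec:eff}}

Label the bidders so that $(1,\dots,m)$ is the unique efficient allocation. Call bidders $1,\dots,m$ \emph{winners} and the others \emph{losers}, whatever happens after a deviation.\footnote{Theorems~\ref{thm:two} and~\ref{thm:three} also hold if zero values are allowed. The proofs use only that winners have positive values. If a winner has value zero, uniqueness forces $n=m$, and bidder $m$ is the only such bidder. She bids 0, and the others play the equilibrium for the first $m-1$ slots (truthful bidding if $m=2$). Each of them can already obtain slot $m-1$ for free, so slot $m$ offers no gain.} Let $\ell_j$ be the largest $w_{i,j}$ of a loser, or 0 if there are no losers.

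By duality for the assignment problem \cite{ss}, there are prices $p$ with
\[
p_j\ge\ell_j\qquad\text{and}\qquad u_i:=w_{i,i}-p_i\ge\max\{0,\,w_{i,j}-p_j\}\qquad(i,j\le m).
\]
Choose such prices with minimum sum. For distinct $i,j\le m$, draw an arc $i\to j$ if $u_i=w_{i,j}-p_j$. A \emph{source} is a slot with no incoming arc.

\begin{lemma}\label{lem:graph}
The graph is acyclic. Every source $j$ has $p_j=\ell_j$, and this number is positive if $j<m$. Every $u_i$ is positive.
\end{lemma}

\begin{proof}
Welfare is the sum of all prices and all utilities at those prices. Moving the bidders around a cycle would therefore give a second efficient allocation. If a source had $p_j>\ell_j$, we could lower $p_j$ slightly. If $j<m$ and $p_j=0$, then $w_{m,j}-p_j\ge w_{m,m}\ge u_m$, so $m\to j$.

Suppose $u_i=0$, and take a path, possibly of length zero, from a source $j$ to $i$. If there are no losers, then $p_j=0$ and $u_i\ge w_{i,j}>0$, a contradiction. Otherwise remove bidder $i$, move each other bidder on the path to the next slot on it, and give slot $j$ to a loser who values it at $\ell_j$. This is a second efficient allocation, again a contradiction.
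\end{proof}

Choose $\gamma>0$ smaller than every $u_i$ and every positive number of the form $u_i-(w_{i,j}-p_j)$ with $i,j\le m$. Let $d_j\le m-1$ be the length of a longest path ending at $j$, and set $\pi_j=p_j+\gamma d_j/m$. Sources have $\pi_j=p_j=\ell_j$. Since $d_j>d_i$ on every arc $i\to j$, for distinct $i,j\le m$ we have
\begin{align}
w_{i,i}-\pi_i&>\max\{0,\,w_{i,j}-\pi_j\},\label{eq:strict}\\
w_{i,i}-\pi_i&>w_{i,j}-p_j&&\text{if }i\not\to j,\label{eq:slack}\\
w_{i,j}&=p_j+u_i>\pi_j&&\text{if }i\to j.\label{eq:reach}
\end{align}
For each winner $k$ define
\[
\lo_k=\pi_k/w_{k,k},\qquad \hi_k=\min\big(\{1\}\cup\{\pi_j/w_{k,j}:j<k\}\big).
\]
Call $x_k$ \emph{modest} if $\lo_k<x_k<\hi_k$ and $z_{k,j}<p_j$ for every $j<k$ with $k\not\to j$.

\begin{lemma}\label{lem:bids}
The modest values of $x_k$ form a nonempty open interval. If $k\to j$, $k<j$ and $x_k\ge\lo_k$, then $z_{k,j}\ge p_j$.
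\end{lemma}

\begin{proof}
We have $\lo_k<1$. For $j<k$,
\[
\lo_kw_{k,j}=w_{k,j}-(1-\lo_k)w_{k,j}\le w_{k,j}-(w_{k,k}-\pi_k).
\]
This is below $\pi_j$ by \eqref{eq:strict}, and below $p_j$ if $k\not\to j$ by \eqref{eq:slack}. So every $x_k$ slightly above $\lo_k$ is modest. For the second claim, $w_{k,j}\le w_{k,k}$ gives
$z_{k,j}\ge(1-u_k/w_{k,k})w_{k,j}\ge w_{k,j}-u_k=p_j$.
\end{proof}

Call a profile \emph{regular} if losers bid truthfully, $\lo_k\le x_k\le\hi_k$ for all winners, and $z_{k,j}<z_{j,j}$ whenever $j<k\le m$. Regular profiles have no overbidding, and they satisfy
\begin{equation}\label{eq:between}
z_{j,j}\ge\pi_j\ge z_{k,j}\qquad\text{for all slots $j$ and bidders $k>j$.}
\end{equation}
Thus $(1,\dots,m)$ is a run, with prices $q_j\le\pi_j$.

Call the profile \emph{strict} if, in addition, $x_k>\lo_k$ for all winners. (The condition $z_{k,j}<z_{j,j}$ is then automatic.) A strict profile has only one run. Moreover, if a winner $i$ deviates from it without taking an earlier slot, bidders $1,\dots,i-1$ keep their slots, so slot $i$ still costs $q_i$.

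\begin{lemma}\label{lem:dev}
Suppose the rule selects $(1,\dots,m)$ at a regular profile. A deviation can be profitable only if the deviator is a winner $i$ and obtains either
\begin{enumerate}
\item[(a)] slot $i$ at a price below $q_i$, or
\item[(b)] a slot $j>i$ at a price below $\pi_j$, and below $p_j$ if $i\not\to j$.
\end{enumerate}
In particular, (b) is impossible if bidder $j$ is present at slot $j$.
\end{lemma}

\begin{proof}
Suppose the deviator $i$, winner or loser, takes a slot $j<i$. We claim that bidder $j$ is present there. Otherwise, let $h<j$ be the first slot taken by a bidder $k$ with $h<k\le m$. By minimality, bidder $h$ is present at slot $h$. Neither $h$ nor $k$ is the deviator, so $z_{h,h}>z_{k,h}$ gives a contradiction. The price of slot $j$ is therefore at least $\pi_j\ge\ell_j$, and a loser cannot gain. A winner's utility before deviating is at least $w_{i,i}-\pi_i$. The remaining claims follow from \eqref{eq:strict}, \eqref{eq:slack} and \eqref{eq:between}.
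\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let losers bid truthfully, let $x_1=1$, and let $x_2$ be modest. The profile is strict. By Lemma~\ref{lem:dev}, we need only consider a run in which bidder 2 takes slot 1 and the deviating bidder 1 takes slot 2. Then $\ell_1\le z_{2,1}<\pi_1$, so slot 1 is not a source. Hence slot 2 is a source, and bidder 1 pays $\ell_2=\pi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Losers bid truthfully throughout. In each case we give a regular profile and exclude the deviations in Lemma~\ref{lem:dev}. Type (a) needs no check in a strict profile, and never needs one for bidder 1.

\medskip\noindent\textbf{Case A: slot 3 is a source.}
Take $x_1=1$, $x_2$ modest and $x_3=\hi_3$. This profile is strict.

Suppose bidder 1 or 2 deviates and takes slot 3. The other of the two takes slot 1 or 2. So at most one of bidder 3 and the losers has left, and the price is at least $\min\{z_{3,3},\ell_3\}=\pi_3$.

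Suppose bidder 1 takes slot 2 at a price below $\pi_2$. Then bidder 2 took slot 1, and so
\[
\max\{z_{3,1},\ell_1\}\le z_{2,1}<\pi_1,\qquad\max\{z_{3,2},\ell_2\}<\pi_2 .
\]
Neither slot 1 nor slot 2 is a source. Also $\hi_3=1$, so \eqref{eq:reach} shows that no arc leaves 3. It follows that $1\to2$ and $2\to1$, contradicting acyclicity.

\medskip\noindent\textbf{Case B: slot 2 is a source and slot 3 is not.}
By Lemma~\ref{lem:graph}, some loser $\lambda$ has $z_{\lambda,2}=\pi_2$. We will take $x_3$ modest, so $z_{3,2}<\pi_2$. After a deviation by bidder 1, at least one of bidders 2 and $\lambda$ is present at slot 2, so that slot costs her at least $\pi_2$. We will also take $x_1>\lo_1$. So if bidder 2 deviates and does not take slot 1, bidder 1 does. Slot 2 then still costs $q_2$, and $\lambda$ prevents bidder 3 from taking it. Hence bidder 2 cannot gain. It remains to consider bidder 1 or bidder 3 deviating and taking slot 3.

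\smallskip\noindent\emph{B1: slot 1 is a source, or $2\to1$.}
Take $x_1=1$ and $x_2=\hi_2$. This profile is strict, which settles bidder 3. By \eqref{eq:reach} and the case assumption, $\max\{\ell_1,z_{2,1}\}=\pi_1>z_{3,1}$. So when bidder 1 deviates, bidder 3 does not take slot 1. She does not take slot 2 either, as bidder 2 or $\lambda$ is present there. She is therefore present at slot 3.

\smallskip\noindent\emph{B2: otherwise.}
The arc into slot 1 must be $3\to1$. Thus $1\not\to3$, and the arc into slot 3 is $2\to3$. Take $x_2=\lo_2$, so that $z_{2,3}\ge p_3$ by Lemma~\ref{lem:bids}. Choose $x_1$ and $x_3$ modest, with $z_{1,1}$ naming bidder 2 and $z_{3,1}$ naming $\lambda$. The profile is regular. Bidder 1 wins slot 1 outright. The tie at slot 2 includes bidders 2 and $\lambda$, and its signal names bidder 2. So the rule selects $(1,2,3)$, with $q_3=\ell_3$.

Suppose bidder 3 deviates and takes slot 3. Bidder 1 takes slot 1. If bidder 2 takes slot 2, the price is unchanged. Otherwise it is at least $z_{2,3}\ge p_3\ge q_3$.

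Suppose bidder 1 deviates and takes slot 3. Since $1\not\to3$, she gains only at a price below $p_3$, which requires both bidders 2 and 3 to have left. The run is not $(2,3,1)$, because $\lambda$ beats bidder 3 at slot 2. It is not $(3,2,1)$ either, because $\lambda$ would be tied with bidder 2 at slot 2, and the signal $z_{3,1}$ names $\lambda$.

\medskip\noindent\textbf{Case C: slot 1 is the only source.}
Some loser $\lambda$ has $z_{\lambda,1}=\pi_1$. Choose $x_2$ and $x_3$ modest, with $z_{2,2}$ naming bidder 1 and $z_{3,2}$ naming $\lambda$. Neither of these bids can win slot 1 against $\lambda$. If bidder 1 deviates and gives up slot 1, a loser takes it. Bidder 2 is then present at slot 2, and hence bidder 3 is present at slot 3. So bidder 1 cannot gain.

\smallskip\noindent\emph{C1: $z_{3,2}<\ell_2$ or $z_{2,3}\le\ell_3$.}
Take $x_1=1$. The profile is strict, and the only deviation left is one by bidder 2 that produces the run $(1,3,2)$. This run requires $z_{3,2}\ge\ell_2$, so $z_{2,3}\le\ell_3$. In terms of her original $x_2$, bidder 2 then obtains
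\[
w_{2,3}-\ell_3\le(1-x_2)w_{2,3}\le(1-x_2)w_{2,2}<w_{2,2}-\pi_2,
\]
which is no gain.

\smallskip\noindent\emph{C2: $z_{3,2}\ge\ell_2$ and $z_{2,3}>\ell_3$.}
Take $x_1=\lo_1$. The profile is regular. The tie at slot 1 includes bidders 1 and $\lambda$, and its signal is $z_{2,2}$. So the rule selects $(1,2,3)$, with $q_2=z_{3,2}$ and $q_3=\ell_3$.

If bidder 2 or 3 deviates without taking slot 1, bidders 1 and $\lambda$ are still tied for it. Note that whenever a bidder outside this tie takes slot 2, her slot-2 score equals the signal for the tie, because all bidders outside the tie are present at slot 2.

Suppose bidder 3 deviates and takes slot 3. If bidder 2 is present there, the price is at least $z_{2,3}>q_3$. Otherwise bidder 2 took slot 2. The signal was then $z_{2,2}$, so bidder 1 took slot 1 and the price is $q_3$.

If bidder 2 deviates and takes slot 2, bidder 3 is present there, so the price is at least $q_2$. Finally, suppose bidder 2 deviates and takes slot 3. We may assume that bidder 3 took slot 2. The signal was then $z_{3,2}$, so $\lambda$ took slot 1. Thus bidder 1 is present at slots 2 and 3, and $z_{1,2}\le z_{3,2}$. If $2\to3$, then $3\not\to2$, so $1\to2$. Modesty and Lemma~\ref{lem:bids} would give $z_{3,2}<p_2\le z_{1,2}$, a contradiction. Hence $2\not\to3$, and so $1\to3$. The price of slot 3 is at least $z_{1,3}\ge p_3$, and by Lemma~\ref{lem:dev} bidder 2 does not gain.

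\medskip
An acyclic graph has a source, so the three cases are exhaustive.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:poa}}

The main step toward Theorem~\ref{thm:pos} is the following.

\begin{lemma}\label{lem:top}
Consider Table~\ref{tab:pos}, extended by zero rows and columns. If a profile without overbidding and a single run $R$ form a sustainable pair, then bidder 1 takes slot 1 in $R$.
\end{lemma}

\begin{proof}
Suppose slot 1 goes to $T\ne1$, with winning score $s$. Call bidders 1 and 2 \emph{flat} and bidders 3, 4 and 5 \emph{steep}. A steep bidder's slot-3 score is at most $2N$ and, if positive, is strictly below her slot-2 score. Call a bidder a \emph{contender} if her slot-1 score is $s$. In any run in which $T$ participates, slot 1 goes to a contender.

\smallskip\noindent\emph{Step 1: contenders bid high.}
If $T\ne4$ then $U_4\le K$, and if $T=4$ then $U_3\le K+1$. Either way, Lemma~\ref{lem:guar} gives $s\ge M-K$. Since $M\ge10K$, every contender $i$ is one of bidders 1, 3, 4, and satisfies
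\[
x_i\ge\frac{M-K}{M+2K}\ge\frac34,\qquad z_{i,2}\ge\frac34K>2N .
\]
In particular $T\in\{3,4\}$. Since $M(K+1)>(M+2)K$,
\begin{equation}\label{eq:cont}
z_{3,2}>z_{4,2}\quad\text{if bidders 3 and 4 are both contenders.}
\end{equation}

\smallskip\noindent\emph{Step 2: both flat bidders are placed.}
Consider a run without a flat bidder $f$ that has $t_4>0$. The other four bidders of the table fill its first four slots. So some steep bidder $h$ takes slot 3 or 4, and $t_4\le z_{h,3}\le2N$. By Lemma~\ref{lem:guar}, $U_f\ge K-2N>0$. Thus both flat bidders hold slots among 2, 3, 4 in $R$. The same lemma now shows:
\begin{quote}
$(*)$ If a flat bidder $f$ pays $q>0$, there is a run without $f$, with $t_4\ge q$, in which a steep bidder $h$ with $z_{h,3}\ge q$ takes slot 3 or 4.
\end{quote}
Some steep bidder $\lambda$ holds none of the first four slots of $R$. Since $U_\lambda=0$, some run without $\lambda$ has $t_4\ge1$. So the other four bidders of the table bid positively, and they fill the first four slots of $R$. That run also shows that each flat bidder has score at least 1 on slots 2--4. (If she takes slot 1 in it, use Step 1.)

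\smallskip\noindent\emph{Step 3: the flat bidders hold slots 3 and 4.}
Suppose a flat bidder $f$ holds slot 2. She pays $q_2\ge1$; apply $(*)$. If $h\ne T$, then $q_2\ge z_{h,2}>z_{h,3}\ge q_2$. If $h=T$, slot 1 of that run goes to a contender $g\notin\{T,f\}$, and $q_2\ge z_{g,2}>2N\ge z_{h,3}\ge q_2$. Both are impossible.

Let $f$ hold slot 3, and let $f'$ hold slot 4 with score $y\ge1$. Then $q_3\ge y$. By $(*)$ we obtain a run $R'$ without $f$ and a steep bidder $h$ in its slot 3 or 4 such that
\begin{equation}\label{eq:enf}
1\le y\le z_{h,3}\le2N .
\end{equation}
So $f'$ is not a contender, and $h$ beats her at slot 2. The first two slots of $R'$ therefore go to the two steep bidders other than $h$. That is, $R'$ begins $(3,4)$, $(4,3)$, $(3,5)$ or $(4,5)$.

\smallskip\noindent\emph{Step 4: $T\ne3$.}
Suppose $T=3$. We claim that $x_4\ge x_5$ unless $R'$ begins $(3,5)$. This is immediate if it begins $(3,4)$. If it begins with bidder 4, she is a contender. Either she holds slot 2 in $R$, which gives $x_4\ge x_5$, or she is $\lambda$. In the latter case Lemma~\ref{lem:guar} gives $s\ge M$, so $x_4=1$. This proves the claim.

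It follows that $R'$ does not begin $(4,5)$, since \eqref{eq:cont} would give $z_{3,2}>z_{4,2}\ge z_{5,2}$. So $h\in\{4,5\}$, and \eqref{eq:enf} forces $y=x_h=1$. By the claim, $x_4=1$ in either case, and therefore $U_3\le2$. On the other hand, in a run without 3 that has $t_4>0$, bidder $f'$ takes one of the first four slots. It is not slot 1, where bidder 4 beats her. So $t_4\le y=1$, and Lemma~\ref{lem:guar} gives $U_3\ge N-1$, a contradiction.

\smallskip\noindent\emph{Step 5: $T\ne4$.}
Suppose $T=4$. Then $x_3\le x_4$ and $s\le M$, so Lemma~\ref{lem:guar} gives $U_3\ge2$. Hence bidder 3 holds slot 2, $\lambda=5$, and $z_{5,2}\le q_2\le K-1$. Thus $x_5<1$, and \eqref{eq:enf} shows $h\ne5$. So in $R'$ bidder 5 takes slot 2 while $h\in\{3,4\}$ is present. This gives $Kx_3\le z_{h,2}\le K-1$, and so
\[
z_{3,2}\le(K+1)(K-1)/K<K .
\]
As bidder 3 holds slot 2 in $R$, the flat bidders' slot-2 scores are also below $K$. In particular, by Step 1, bidder 1 is not a contender. Since $U_5=0$, some run without 5 has $t_2\ge K$. Its slot 2 can only go to bidder 4, so $z_{4,2}\ge K$. Its slot 1 goes to another contender, who must be bidder 3. Now \eqref{eq:cont} gives $z_{3,2}>K$, a contradiction.
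\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $0<\delta<1/M$. Extend Table~\ref{tab:pos} by giving bidders $1,\dots,5$ value $\delta$ for each additional slot, and each additional bidder value $\delta^2$ for every slot. By Lemmas~\ref{lem:limit} and~\ref{lem:top}, if $\delta$ is small enough, bidder 1 takes slot 1 in every equilibrium without overbidding of every deterministic rule. For small $\delta$ the welfare is then at most
\[
M+2K+3(K+1)+m\delta\le M+6K .
\]
The optimum is at least $w_{3,1}+w_{1,2}>2M$. The ratio is at least $2/(1+60/N)$, which exceeds $2-\varepsilon$ for large $N$.

For existence, take
\[
x_1=x_5=1,\qquad x_2=2/K,\qquad x_3=3/(2N),\qquad x_4=1/M,
\]
and let the additional bidders bid truthfully. Without ties, the first four slots go to bidders $1,5,3,2$. Their winning scores are $M+2K,\ K,\ 3,\ 2$. Their prices are $K$, a number below 16, $2$ and $1/M$. If there is a fifth slot, bidder 4 takes it at price $\delta^2$.

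Each of the first four winners has utility greater than her value for any later slot, and cannot change the price of her own. A bidder who moves up into one of the first four slots pays its present winning score. This yields at most 1 for bidder 3, at most $K-3$ for bidder 2, and at most 0 for anyone else, so it is no gain. Finally, all scores are at least $\delta^2$ and $n>m$, so every slot costs a deviator at least $\delta^2$. Hence neither bidder 4 nor an additional bidder can gain from an additional slot. The profile is an equilibrium under every rule.
\end{proof}

\end{document}
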